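# The lower central series of pure braid groups of nonorientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the lower central quotients of the pure braid groups of all compact nonorientable surfaces. They are sums of copies of $\mathbb Z$ and $\mathbb Z/2$, with multiplicities given by a product formula. The main step shows that the lower central series is the intersection of the rational lower central series and the lower $2$-central series. We also prove that it coincides with the dimension series. For surfaces other than $\mathbb RP^2$, we compute the augmentation quotients of the integral group ring and give a presentation of the associated graded algebra modulo $2$.

## 1. Introduction

Let $N$ be a compact connected surface. The *pure braid group* $P_n(N)$ is the fundamental group of the space of ordered $n$-tuples of distinct interior points of $N$. In particular $P_1(N)=\pi_1(N)$.

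We shall compare four filtrations of a group $G$, where $[x,y]=x^{-1}y^{-1}xy$.

- The *lower central series* is given by $\Gamma_1G=G$ and $\Gamma_{k+1}G=[G,\Gamma_kG]$.
- The *rational lower central series* $D_kG$ consists of the elements having a positive power in $\Gamma_kG$.
- The *lower $2$-central series* is given by $\gamma_1G=G$ and $\gamma_{k+1}G=[G,\gamma_kG](\gamma_kG)^2$.
- The *dimension series* is $\Delta_kG=G\cap(1+I^k)$, where $I$ is the augmentation ideal of $\mathbb Z[G]$.

Each of the last three contains the first, and the inclusion $\Gamma_k\subset\Delta_k$ can be strict [Ri].

The quotients $\Gamma_k/\Gamma_{k+1}$ of the classical pure braid groups were found by Falk and Randell [FR] and by Kohno [Ko]. For orientable surfaces of positive genus they are described in [Bz], [NTU] and [EV].

Less is known when $N$ is nonorientable. Bellingeri and Gervais [BG] proved that $P_n(N)$ is residually $2$-finite for $N\ne\mathbb RP^2$, and proposed the study of its finite type invariants modulo $2$. Guaschi and Pereiro [GP] extended the residual property to $\mathbb RP^2$ and described $\Gamma_k$ and $\gamma_k$ for two strands on the Klein bottle. Darné and Suciu [DS], in their study of split extensions, showed that for $n\geq 2$ the prime $2$ cannot be replaced by an odd one: once $2$ is inverted, nilpotent quotients only see $\pi_1(N)^n$. The question of when the series stops is treated in [DPS]. Thus the lower central series records braiding only through its $2$-torsion. The purpose of this article is to determine that torsion completely.

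**Theorem 1.** *Let $N$ be a compact connected nonorientable surface. For all $n,k\ge1$,*
$$\Gamma_kP_n(N)=\gamma_kP_n(N)\cap D_kP_n(N)=\Delta_kP_n(N).$$

In the rest of the paper, $N=N_{g,b}$ is nonorientable of genus $g\geq 1$ with $b$ boundary components, and $\pi=\pi_1(N)$. Put $\varepsilon=1$ if $b=0$ and $\varepsilon=0$ otherwise. Then $r=g+b-1$ and $\beta=r+\varepsilon$ are the dimensions of $H_1(N;\mathbb Q)$ and $H_1(N;\mathbb F_2)$. Set
$$\Psi_n(t)=\prod_{m=0}^{n-1}\bigl(1-\beta t-(m-\varepsilon)t^2\bigr),$$
and define the Witt numbers $\varphi_k$ by $\prod_{k\geq1}(1-t^k)^{\varphi_k}=1-rt$.

**Theorem 2.** *One has*
$$\Gamma_kP_n(N)/\Gamma_{k+1}P_n(N)\cong\mathbb Z^{\,n\varphi_k}\oplus(\mathbb Z/2)^{\tau_k},$$
*where the $\tau_k$ are determined, for $N\neq\mathbb RP^2$, by $\tau_0=0$ and*
$$\prod_{k\ge1}(1-t^k)^{\tau_k-\tau_{k-1}}=\frac{\Psi_n(t)}{(1-rt)^n}.$$
*For $N=\mathbb RP^2$ and $n\ge2$, the right-hand side is replaced by*
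$$\frac{(1-t)^2}{(1-t^2)(1-t^3)}\prod_{m=2}^{n-1}\bigl(1-t-(m-1)t^2\bigr).$$

Here are the first values in a few cases.

| Surface | $n$ | $\tau_1,\dots,\tau_5$ |
|---|---|---|
| Möbius band | 2 | 0, 1, 2, 3, 5 |
| $\mathbb RP^2$ | 3 | 3, 3, 3, 4, 6 |
| Klein bottle | 2 | 2, 3, 5, 8, 14 |
| $N_{3,0}$ | 1 | 1, 2, 5, 12, 30 |
| $N_{3,0}$ | 2 | 2, 5, 14, 36, 96 |

We next turn to group rings, and write $\bar I$ for the augmentation ideal of $\mathbb F_2[P_n(N)]$. Let $\mathcal A_n$ be the graded $\mathbb F_2$-algebra generated by elements $X_{i,a}$ of degree $1$ ($1\le i\le n$, $1\le a\le\beta$) and $T_{ij}=T_{ji}$ of degree $2$ ($i\ne j$), with the following relations, where $i,j,l$ are distinct:

1. $[X_{i,a},X_{j,a'}]$ equals $T_{ij}$ if $a=a'\le g$, and $0$ otherwise;
2. $[X_{l,a},T_{ij}]=0$ and $[X_{i,a}+X_{j,a},T_{ij}]=0$;
3. if $b=0$, then $\sum_aX_{i,a}^2=\sum_{j\ne i}T_{ij}$.

**Theorem 3.** *If $N\ne\mathbb RP^2$, then $\bigoplus_k\bar I^k/\bar I^{k+1}\cong\mathcal A_n$, and this algebra has Hilbert series $1/\Psi_n(t)$.*

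**Theorem 4.** *If $N\ne\mathbb RP^2$, the augmentation ideal of $\mathbb Z[P_n(N)]$ satisfies $I^k/I^{k+1}\cong\mathbb Z^{\rho_k}\oplus(\mathbb Z/2)^{\sigma_k}$, where*
$$\sum_k\rho_kt^k=\frac1{(1-rt)^n},\qquad\sum_k\sigma_kt^k=\frac1{1-t}\left(\frac1{\Psi_n(t)}-\frac1{(1-rt)^n}\right).$$

Several of our tools are classical. Loops around punctures receive weight $2$, as in [NTU]. The use of a trivial centre to obtain exact sequences of graded objects goes back to Ihara [Ih]. Magnus representations with a $p$-adic filtration come from Lazard [Lz], and the comparison of dimensions modulo all primes follows Labute [La]. The additional ingredient is to give one generator of the surface group two different weights, and to read both in a single power series ring, one as a degree and the other as a $2$-adic valuation.

Section 2 carries this out for punctured surface groups. Theorems 1 and 2 are proved in Section 3. Section 4 contains the proofs of Theorems 3 and 4 and their interpretation in terms of finite type invariants.

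## 2. Punctured surface groups

### 2.1. Notations

An *N-series* of $G$ is a chain $G=G_1\supset G_2\supset\cdots$ with $[G_i,G_j]\subset G_{i+j}$. It is *$2$-central* if moreover $G_k^2\subset G_{k+1}$. We use the following standard facts [Lz, Pa]:

- $(\gamma_kG)$ is the smallest $2$-central N-series;
- $(D_kG)$ is the smallest N-series with torsion-free quotients;
- $\Delta_kG\subset D_kG$.

We write $\mathbb Z_{(2)}$ for the ring of fractions with odd denominator.

Let $F$ be the fundamental group of $N$ with $m\geq 0$ interior points removed. *In this section we exclude the case $b=m=0$, $g\le2$.* Let $y_1,\dots,y_m$ be loops around the punctures, and let $K=\ker(F\to\pi)$ be their normal closure.

If $b>0$, then $F$ is free on the $y_i$ and a set $X$ of $r$ further elements. If $b=0$, then $F$ is generated by the $y_i$, a set $X$ of $r$ elements and one more element $s$, subject to a single relation:
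$$\begin{aligned}s^2&=W&&\text{if } g=2q+1,\quad X=\{a_1,a_1',\dots,a_q,a_q'\},\\ s\,x_0^{-1}sx_0&=W&&\text{if } g=2q+2,\quad X=\{a_1,a_1',\dots,a_q,a_q',x_0\},\end{aligned}$$
where $W=[a_1,a_1']\cdots[a_q,a_q']\,y_1\cdots y_m$.

We call these generators *letters*, and give each a *length* $\ell$ and a *degree* $d$:

| | $x\in X$ | $y_i$ | $s$ |
|---|---|---|---|
| $\ell$ | 1 | 2 | 1 |
| $d$ | 1 | 2 | 2 |

A *bracket* is a letter or an iterated commutator of letters, read in $F$ or in a Lie ring according to context. Its length and degree are the sums of those of its entries. A bracket $c$ thus has $d(c)-\ell(c)$ entries equal to $s$.

There are two corresponding filtrations of $F$.

- $(F^{(d)})$ is the smallest N-series in which each letter $z$ lies in $F^{(d(z))}$.
- $(F_k)$ is the smallest $2$-central N-series in which each letter $z$ lies in $F_{\ell(z)}$.

The Lie ring $\bigoplus_dF^{(d)}/F^{(d+1)}$ is generated by the letters. Since $d\mapsto\Gamma_{\lceil d/2\rceil}F$ is an N-series whose second term is $F$, we have
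$$F^{(2k)}\subset\Gamma_kF\subset F_k.\tag{1}$$

### 2.2. A Magnus representation

Let $R$ be the ring of power series over $\mathbb Z$ in noncommuting variables $\hat z$ of degree $d(z)$, one for each letter $z\ne s$. Let $L$ be the free Lie ring on these letters, embedded in $R$ by $z\mapsto\hat z$. Recall that $L/2L$ embeds in $R/2R$. If $b=0$, put
$$\omega=\sum_i[a_i,a_i']+\sum_iy_i\in L.$$

**Lemma 1.** *There is a homomorphism $\mu:F\to R^\times$ with $\mu(z)=1+2^{\ell(z)}\hat z$ for $z\ne s$ and, if $b=0$, $\mu(s)=1+2S$, where $S\in R$ equals $\omega$ up to terms of degree at least $3$.*

*Proof.* We may assume $b=0$. The prescribed values give $\mu(W)=1+4\Omega$, where $\Omega\in R$ equals $\omega$ up to terms of degree at least $3$. For odd $g$, the relation becomes $S+S^2=\Omega$. For even $g$, it becomes
$$S+\mu(x_0)^{-1}(S\hat x_0-\hat x_0S)+S\,\mu(x_0)^{-1}S\,\mu(x_0)=\Omega .$$
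Each equation determines, degree by degree, a series $S$ with integer coefficients and no constant term. Its initial term is $\omega$. $\square$

By minimality of the two filtrations, $\mu(F_k)\subset1+2^kR$, and $\mu(f)-1$ has no term of degree less than $d$ when $f\in F^{(d)}$. Taking the term of degree $d$ gives a Lie homomorphism
$$\operatorname{gr}\mu:\bigoplus_dF^{(d)}/F^{(d+1)}\longrightarrow L .$$
It sends a bracket $c$ to $2^{\ell(c)}\bar c$, where $\bar c\in L$ is obtained by replacing each entry $s$ by $\omega$.

### 2.3. The graded Lie ring

Let $\Lambda$ be the Lie ring generated by the letters, with the relation $2s=\omega$ if $b=0$ and no relation otherwise. It is graded by degree, and $\Lambda/2\Lambda$ is graded by both degree and length. Choose brackets $(c_u)$ forming a basis of $\Lambda/2\Lambda$, and write $\ell(u)$ and $d(u)$ for their lengths and degrees.

**Lemma 2.**

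1. *$\Lambda$ is torsion-free, so the $c_u$ form a basis of $\Lambda\otimes\mathbb Z_{(2)}$. Moreover*
$$\prod_u(1-t^{\ell(u)})=1-\beta t-(m-\varepsilon)t^2.\tag{2}$$
2. *The $\bar c_u$ form a basis of $L/2L$.*
3. *The natural map $\Lambda\to\bigoplus_dF^{(d)}/F^{(d+1)}$ is an isomorphism.*

*Proof.* If $b>0$, then $\Lambda=L$, and (1) and (2) of the statement are standard. Suppose that $b=0$.

*First assertion.* We have $\Lambda[1/2]=L[1/2]$. It therefore suffices, for torsion-freeness, to show that $\Lambda/2\Lambda$ and $L/2L$ have the same dimension in each degree. By the Poincaré–Birkhoff–Witt theorem, we may compare their enveloping algebras. That of $\Lambda/2\Lambda$ is the free $\mathbb F_2$-algebra on all the letters, modulo $\omega$.

If $m\ge1$, the relation eliminates $y_m$, which has the same degree as $s$. If $m=0$, then $q\ge1$. Order the letters with $a_1$ largest. The leading word $a_1a_1'$ of $\omega$ does not overlap itself, so the words avoiding it form a basis [Be]. Substituting $a_1a_1'$ for $s$ is a degree-preserving bijection from these words to all words in $X$.

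This proves the equality of dimensions in both cases. Counting the same bases by length gives the Hilbert series $1/(1-\beta t-(m-1)t^2)$, whence formula (2).

*Second assertion.* Let $J_j\subset L/2L$ be spanned by the $\bar c$, for brackets $c$ with at least $j$ entries $s$. Let $c$ have exactly $j$ such entries. In the free Lie algebra over $\mathbb F_2$ on all the letters, $c$ is a combination of brackets $c_u$ with $j$ entries $s$, plus an element of the ideal $(\omega)$ which is homogeneous of degree $j$ in $s$. Hence $\bar c$ is a combination of the $\bar c_u$ modulo $J_{j+1}$.

Now $J_0=L/2L$, and $J_j$ vanishes in degrees less than $2j$. So the $\bar c_u$ span $L/2L$, and they form a basis by the equality of dimensions.

*Third assertion* (for any $b$). The map is well defined because $[s,x_0]\in F^{(3)}$, and it is onto. Its composite with $\operatorname{gr}\mu$ sends the $c_u$ to the independent elements $2^{\ell(u)}\bar c_u$, so it is injective. $\square$

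We call the letters $y_i$ *special*. If $b=0$ and $g\le2$, we also call $s$ special. A bracket is *special* if it has a special entry, and *ordinary* otherwise. Let $H$ be the normal closure of the special letters, let $Q=F/H$, and let $E_j\subset F$ be the preimage of $D_jQ$.

The group $Q$ is either free on $X$ or the fundamental group of a closed surface of genus $g\ge3$. Lemma 2 applies to it in both cases, and identifies $\bigoplus_d Q^{(d)}/Q^{(d+1)}$ with the quotient $\Lambda_Q$ of $\Lambda$ by the special letters. As $\Lambda_Q$ is torsion-free and the image of $s$ lies in $D_2Q$, we get $Q^{(d)}=D_dQ$. The part of degree $d$ of $\Lambda_Q$ has rank $\varphi_d$.

From now on we choose the $c_u$ so that the special ones form a basis of the kernel of $\Lambda/2\Lambda\to\Lambda_Q/2\Lambda_Q$. The ordinary ones then give a basis of $\Lambda_Q\otimes\mathbb Z_{(2)}$. Put $\delta(u)=\infty$ if $c_u$ is special and $\delta(u)=d(u)$ otherwise. Thus $c_u\in E_j$ for $j\le\delta(u)$, and exactly $\varphi_j$ indices satisfy $\delta(u)=j$.

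### 2.4. Comparison of the two filtrations

**Lemma 3.** *Let $f\in F^{(d)}\cap E_j$ satisfy $\mu(f)\equiv1\bmod2^k$. Write its class in $\Lambda$ as $\sum_{d(u)=d}e_uc_u$, with $e_u\in\mathbb Z_{(2)}$. Then $2^k$ divides $2^{\ell(u)}e_u$, and $e_u=0$ whenever $\delta(u)<j$.*

*Proof.* The term of degree $d$ of $\mu(f)$ is $\sum2^{\ell(u)}e_u\bar c_u$, and the $\bar c_u$ are independent in $R/2R$. This gives the divisibility. If $d<j$, the class of $f$ vanishes in $\Lambda_Q$, so its ordinary coefficients are zero. $\square$

**Proposition 1.** *One has $F_k=\mu^{-1}(1+2^kR)$. The image of $F_k\cap E_j$ in $F_k/F_{k+1}$ has as a basis the elements*
$$c_u^{\,2^{k-\ell(u)}},\qquad \ell(u)\le k,\quad\delta(u)\ge j .$$

*Proof.* Let $A\subset F_k\cap E_j$ be the subgroup generated by the powers $c_u^{2^i}$ with $\ell(u)+i\ge k$ and $\delta(u)\ge j$. If $f$ is as in Lemma 3, an odd power of $f$ equals $af'$, with $a\in A$ and $f'\in F^{(d+1)}$. The element $f'$ satisfies the hypotheses of Lemma 3 with $d+1$ in place of $d$.

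The exponent of $F/F_{k+1}$ is a power of $2$, and $F^{(d)}\subset F_{k+1}$ for large $d$ by (1). Descending induction on $d$ therefore gives $f\in AF_{k+1}$. This proves that the listed elements span. Taking $j=1$, it also proves the first assertion.

Finally, $f\mapsto2^{-k}(\mu(f)-1)$ induces a linear map $F_k/F_{k+1}\to R/2R$. It sends $c_u^{2^{k-\ell(u)}}$ to a series with initial term $\bar c_u$. These series are independent by Lemma 2. $\square$

## 3. The lower central series of $P_n(N)$

### 3.1. Forgetting a strand

Write $P=P_n=P_n(N)$ and $\mathfrak m=(2)+I\subset\mathbb Z[P]$. The subgroups $P\cap(1+\mathfrak m^k)$ form a $2$-central N-series, so they contain the $\gamma_kP$.

Three groups will be treated by hand: $P_1(\mathbb RP^2)=\mathbb Z/2$, the quaternion group $P_2(\mathbb RP^2)=Q_8$ [VB], and the Klein bottle group. We call them *exceptional*. In every other case there is an exact sequence [FN, VB]
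$$1\longrightarrow F\longrightarrow P_n\longrightarrow P_{n-1}\longrightarrow1,\tag{3}$$
where $P_0=1$ and $F$ is the group of Section 2 with $m=n-1$. The map $F\to\pi$ extends to $P$ by keeping only the last strand. Hence $K$ and $H$ are normal in $P$, and $P$ acts on $F/K$ by inner automorphisms. Each element of $P$ conjugates $y_i$ to an $F$-conjugate of $y_i^{\pm1}$, since it acts by a homeomorphism fixing the punctures.

Let $B_{ij}$ be the standard braid in which the $j$th point circles the $i$th, and let $\rho_i$ move the $i$th point through the first crosscap. The relations
$$\rho_i\rho_j\rho_i^{-1}=\rho_j^{-1}B_{ij}^{-1}\rho_j^2,\qquad\rho_iB_{ij}\rho_i^{-1}=\rho_j^{-1}B_{ij}^{-1}\rho_j\qquad(i<j)$$
hold on the Möbius band [BG, Theorem A], hence on $N$. So $B_{ij}$ lies in $\Gamma_2P$ and is conjugate to its inverse. As $y_i$ is conjugate to $B_{in}^{\pm1}$, we obtain
$$K\subset\Gamma_2P,\qquad y_i^2\in[K,P].\tag{4}$$

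By general position, the $B_{ij}$ normally generate the kernel of $P\to\pi^n$. In a torsion-free nilpotent group, only the identity is conjugate to its inverse. Consequently
$$P/D_jP\cong(\pi/D_j\pi)^n.\tag{5}$$
Also $\pi/D_j\pi=Q/D_jQ$, because $s$ is conjugate to its inverse in $\pi$ when it is special. Thus $F\cap D_jP=E_j$.

### 3.2. The filtrations induced on the fibre

In this subsection $P$ is not exceptional. Assign weight $1$ to the elements $2$ and $f-1$ ($f\in F$) of $\mathbb Z[F]$, and weight $2$ to the elements $y-1$ ($y\in K$). Let $\mathcal W_j$ be the ideal spanned by products of such elements of total weight at least $j$. Conjugation makes $\mathbb Z[F]$ a $\mathbb Z[P]$-module, with action denoted by $*$.

**Lemma 4.** *One has $\mathfrak m*\mathcal W_j\subset\mathcal W_{j+1}$.*

*Proof.* Since $2\mathcal W_j\subset\mathcal W_{j+1}$, it suffices to show that each $p\in P$ acts trivially on the generators of the ring $\bigoplus_j\mathcal W_j/\mathcal W_{j+1}$.

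For $f\in F$ we have $pfp^{-1}f^{-1}\in K[F,F]$, so $p*f-f\in\mathcal W_2$. The map $y\mapsto y-1$ is a homomorphism from $K$ to the $\mathbb F_2$-vector space $\mathcal W_2/\mathcal W_3$, and it is invariant under conjugation by $F$. It therefore takes the same value on $y_i$ and $py_ip^{-1}$, and so it is invariant under $P$. $\square$

**Proposition 2.** *One has $F\cap(1+\mathfrak m^k)=F\cap\gamma_kP=F_k$.*

*Proof.* By (4) and minimality, $F_k\subset\gamma_kP\subset1+\mathfrak m^k$. Conversely, let $f\in F\cap(1+\mathfrak m^k)$. By Proposition 1, we need only show that $\mu(f)\equiv1\bmod2^k$. For $n=1$ this follows from $\mu(\mathfrak m)\subset2R$.

Let $n\ge2$ and let $z\ne s$ be a letter. Lemma 4 gives
$$fzf^{-1}-z=(f-1)*(z-1)\in\mathcal W_{k+\ell(z)} .$$
Since $\mu(\mathcal W_j)\subset2^jR$, the series $\mu(f)$ commutes with $\hat z$ modulo $2^k$. A series commuting with a variable involves only that variable. There are $r+n-1\ge2$ variables, so $\mu(f)$ is constant modulo $2^k$. $\square$

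**Lemma 5.** *If $c$ is a special bracket, then $c^{2^i}\in\Gamma_{\ell(c)+i}P$ for all $i\geq0$.*

*Proof.* Put $H_1=H$, $H_2=[H,P]K$ and $H_{k+1}=[H_k,P]$ for $k\ge2$. By (4), $H_k\subset\Gamma_kP$. The three subgroups lemma gives $[H_k,\Gamma_jP]\subset H_{k+j}$. Every letter $z$ lies in $\Gamma_{\ell(z)}P$, and every special letter lies in $H_{\ell(z)}$. Hence $c\in H_{\ell(c)}$.

It remains to see that each abelian group $H_k/H_{k+1}$ is killed by $2$. The group $H_1/H_2$ is trivial unless $s$ is special. In that case it is generated by $s$, and the defining relation of $F$ gives $s^2\in H_2$.

Suppose the claim holds for $k$. For $h\in H_k$ and $p\in P$ we have $[h,p]^2\equiv[h^2,p]\equiv1\bmod H_{k+2}$. These commutators generate $H_{k+1}/H_{k+2}$, together with the $y_i$ if $k=1$. Since $y_i^2\in H_3$ by (4), the claim holds for $k+1$. $\square$

**Proposition 3.** *One has $F\cap\Gamma_kP=F_k\cap E_k$.*

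*Proof.* The inclusion $\subset$ follows from Proposition 2 and $F\cap D_kP=E_k$. We prove that $F^{(d)}\cap F_k\cap E_k\subset\Gamma_kP$ by descending induction on $d$. For $d\ge2k$ this is (1).

Let $M$ be the image of $F^{(d)}\cap\Gamma_kP$ in $\Lambda_d=F^{(d)}/F^{(d+1)}$. Call a bracket of degree $d$ *admissible* if it is special or if $d\ge k$. We claim that
$$2^{\max(k-\ell(c),\,0)}\,c\in M\quad\text{for every admissible } c.\tag{6}$$
This is clear if $\ell(c)\ge k$, and it follows from Lemma 5 if $c$ is special. In the remaining case $\ell(c)<k\le d$, so $c$ has at least $k-\ell(c)$ entries $s$. Replace that many of them by $W$. The element $W$ lies in $F^{(2)}\cap\Gamma_2P$ and has class $2s$. The resulting commutator therefore lies in $F^{(d)}\cap\Gamma_kP$ and has class $2^{k-\ell(c)}c$. This proves (6).

Now let $f\in F^{(d)}\cap F_k\cap E_k$ have class $\xi\in\Lambda_d$. By Lemma 3 and (6), an odd multiple of $\xi$ lies in $M$. On the other hand, $\xi$ is an integer combination of admissible brackets, since for $d<k$ it vanishes in $\Lambda_Q$. So $2^k\xi\in M$ by (6), and hence $\xi\in M$.

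Choose $f'\in F^{(d)}\cap\Gamma_kP$ of class $\xi$. Then $f'^{-1}f\in F^{(d+1)}\cap F_k\cap E_k$, and the induction hypothesis applies. $\square$

### 3.3. Conclusion of the proofs

*Proof of Theorem 1.* Both $\gamma_kP\cap D_kP$ and $\Delta_kP$ contain $\Gamma_kP$ and are contained in $(1+\mathfrak m^k)\cap D_kP$. So it is enough to show that
$$(1+\mathfrak m^k)\cap D_kP\subset\Gamma_kP.\tag{7}$$

For $\mathbb Z/2$ and $Q_8$, Jennings' formula $P\cap(1+\bar I^k)=\prod_{2^ji\ge k}(\Gamma_iP)^{2^j}$ [Pa] gives $P\cap(1+\bar I^k)=\Gamma_kP$, and (7) follows.

For the Klein bottle group and $k\ge2$, we have $D_k=\langle s\rangle$ and $\Gamma_k=\langle s^{2^{k-1}}\rangle$. The representation
$$s\mapsto\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad x_0\mapsto\begin{pmatrix}-1&0\\0&1\end{pmatrix}$$
sends $\mathfrak m$ to matrices divisible by $2$. So $s^e\in1+\mathfrak m^k$ forces $2^{k-1}\mid e$, which is (7).

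In the other cases we use (3) and induction on $n$. Let $p$ belong to the left-hand side of (7). Its image lies in $\Gamma_kP_{n-1}$. After multiplying by an element of $\Gamma_kP_n$, we may assume that $p\in F$. Then $p\in F_k\cap E_k$ by Proposition 2, and Proposition 3 applies. $\square$

*Proof of Theorem 2.* By (5), the rank of $\Gamma_kP/\Gamma_{k+1}P$ is $n\varphi_k$. By Theorem 1, its torsion subgroup is
$$\mathcal T_k(P)=(\gamma_kP\cap D_{k+1}P)/(\gamma_{k+1}P\cap D_{k+1}P).$$
This embeds in $\gamma_kP/\gamma_{k+1}P$, so it is killed by $2$.

Suppose that $P_n$ is not exceptional. An element of $\gamma_kP_{n-1}$ lifts to $\gamma_kP_n$. As $\gamma_kF$ maps onto $\gamma_k\pi$, we can choose the lift with trivial last coordinate in $\pi^n$. We call such a lift *normalized*. By (5), it lies in $D_jP_n$ whenever the original element lies in $D_jP_{n-1}$. Hence $\mathcal T_k(P_n)\to\mathcal T_k(P_{n-1})$ is onto.

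Every class in the kernel has a representative in $F$, because $\Gamma_{k+1}P_n$ maps onto $\Gamma_{k+1}P_{n-1}$. By Proposition 2, the kernel is therefore the image of $F_k\cap E_{k+1}$ in $F_k/F_{k+1}$. Since $\ell(u)\le\delta(u)$, Proposition 1 shows that its dimension is
$$\kappa_k=\#\{u:\ell(u)\le k\}-(\varphi_1+\dots+\varphi_k).$$
With $\kappa_0=0$, formula (2) gives
$$\prod_{k\geq1}(1-t^k)^{\kappa_k-\kappa_{k-1}}=\frac{1-\beta t-(n-1-\varepsilon)t^2}{1-rt}.$$

The formulas follow by induction once the initial cases are checked. For the Klein bottle group, $\tau_k=1$ for all $k\geq 1$, and $\Psi_1(t)/(1-t)=1-t$ as required. For $Q_8$ the sequence $(\tau_k)$ is $2,1,0,0,\dots$, which gives the first factor in the formula for $\mathbb RP^2$. $\square$

**Remark 1.** The torsion of $P/\Gamma_kP$ itself has unbounded exponent. If $n\ge2$ and $P\ne Q_8$, Proposition 3 and the formula $\mu(y_i)=1+4\hat y_i$ show that $B_{in}$ has order exactly $2^{k-2}$ in this quotient, for $k\ge2$.

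## 4. Augmentation ideals

In this section $N\ne\mathbb RP^2$, and inequalities between series are coefficientwise. We use Quillen's theorem [Qu] in two forms.

- The graded algebra of $\mathbb Q[G]$, filtered by the powers of its augmentation ideal, is the enveloping algebra of $\bigoplus_k(\Gamma_kG/\Gamma_{k+1}G)\otimes\mathbb Q=\bigoplus_k(D_kG/D_{k+1}G)\otimes\mathbb Q$.
- The graded algebra $\operatorname{gr}\mathbb F_2[G]$ is the restricted enveloping algebra of the restricted Lie algebra associated with the Zassenhaus series $Z_kG=G\cap(1+\bar I^k)$.

### 4.1. Coefficients in $\mathbb F_2$

*Proof of Theorem 3.* We use the presentations of [GG] for closed surfaces and of [BG, Theorem A] for surfaces with boundary. Their generators are the $B_{ij}$, the crosscap loops $\rho_{i,a}$ and the boundary loops $x_{i,a}$. Send $T_{ij}$ to the class of $B_{ij}-1$. Send $X_{i,a}$ to the class of $\rho_{i,a}-1$ if $a\le g$, and to that of $x_{i,a-g}-1$ otherwise.

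With the labels of [BG], the group relations (b), (m) and (n) give the first family of relations of $\mathcal A_n$. The relations (d) and (l) give the second, because $B_{ij}^2-1\in\bar I^4$. The surface relation (c) gives the third. We obtain a surjection $\mathcal A_n\to\operatorname{gr}\mathbb F_2[P_n]$. It suffices to prove
$$\operatorname{Hilb}\mathcal A_n\le1/\Psi_n\le\operatorname{Hilb}\operatorname{gr}\mathbb F_2[P_n],$$
which we do by induction on $n$.

Let $n=1$. If $b>0$, both algebras are free of rank $\beta$. If $b=0$, put $X_{1,1}=U$ and $X_{1,2}=U+V$, and order the variables with $U$ largest. The relation then has leading word $UV$, so $\operatorname{Hilb}\mathcal A_1=1/(1-gt+t^2)$. For $h=\operatorname{Hilb}\operatorname{gr}\mathbb F_2[\pi]$, the Golod–Shafarevich inequality for $g$ generators and one relation of degree $2$ reads [Er]
$$\frac{(1-gt+t^2)\,h}{1-t}\ge\frac1{1-t}.$$
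Multiplying by the nonnegative series $1/(1-gt+t^2)$ shows that the partial sums of the coefficients of $h$ are at least those of $1/\Psi_1$. As $h\le1/\Psi_1$, equality holds.

Let $n\ge2$, and put $\psi=1-\beta t-(n-1-\varepsilon)t^2$.

*The upper bound.* Let $\mathcal A'\subset\mathcal A_n$ be generated by the $X_{n,a}$ and the $T_{in}$. If $b=0$, the third relation eliminates one $T_{in}$. So $\operatorname{Hilb}\mathcal A'\le1/\psi$.

The $X_{i,a}$ generate $\mathcal A_n$, and the bracket with each of them preserves the positive part $\mathcal A'_+$. Hence $\mathcal A'_+\mathcal A_n$ is a two-sided ideal, with quotient $\mathcal A_{n-1}$. Homogeneous lifts of a basis of $\mathcal A_{n-1}$ thus generate $\mathcal A_n$ as a left $\mathcal A'$-module, and $\operatorname{Hilb}\mathcal A_n\le1/\Psi_n$.

*The lower bound.* The group $F$ is free on the letters, with $y_{n-1}$ omitted if $b=0$. Let $\nu(z)=1+\tilde z$ be the usual Magnus expansion over $\mathbb F_2$ for this basis, where $\tilde z$ has degree $\ell(z)$.

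The reduction $\bar{\mathcal W}_j$ of $\mathcal W_j$ modulo $2$ consists exactly of the elements whose expansion has order at least $j$. Indeed, it is contained in this set, and $\mathbb F_2[F]/\bar{\mathcal W}_j$ is spanned by the monomials of length less than $j$ in the elements $z-1$, whose expansions are distinct words.

By (4), $\bar{\mathcal W}_k\subset\bar I^k$. Conversely, let $f\in F\cap Z_kP$. Lemma 4 gives $fz-zf\in\bar{\mathcal W}_{k+\ell(z)}$. So the components of $\nu(f)$ of degree less than $k$ commute with all the variables. There are at least two variables, and hence $f-1\in\bar{\mathcal W}_k$.

It follows that taking initial terms embeds
$$\mathfrak f=\bigoplus_k(F\cap Z_kP)/(F\cap Z_{k+1}P)$$
in the free algebra on the $\tilde z$, as a restricted Lie subalgebra containing the variables. The restricted enveloping algebra of $\mathfrak f$ thus has Hilbert series at least $1/\psi$. By Jennings' formula, $Z_kP_n$ maps onto $Z_kP_{n-1}$. So the restricted Lie algebra of $P_n$ is an extension of that of $P_{n-1}$ by $\mathfrak f$. The restricted Poincaré–Birkhoff–Witt theorem now gives the lower bound. $\square$

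### 4.2. Integer coefficients

*Proof of Theorem 4.* Gather the brackets $c_u$ of the successive fibres in (3), carrying them to $P=P_n$ by normalized lifts. For the Klein bottle group, start with $x_0$ (with $\ell=\delta=1$) and $s$ (with $\ell=1$, $\delta=\infty$). By Propositions 1 and 2 and by (5), the resulting family has these properties:

- $c_u\in\gamma_{\ell(u)}P\cap D_jP$ for all $j\le\delta(u)$;
- the $c_u^{2^{k-\ell(u)}}$ with $\ell(u)\le k$ form a basis of $\gamma_kP/\gamma_{k+1}P$;
- the $c_u$ with $\delta(u)=k$ form a basis of $(D_kP/D_{k+1}P)\otimes\mathbb Q$.

Order the indices and form the ordered monomials $M_\alpha=\prod_u(c_u-1)^{\alpha_u}$. Extend $\ell$ and $\delta$ additively to multi-indices $\alpha$. By (2), $\sum_\alpha t^{\ell(\alpha)}=1/\Psi_n$.

By Quillen's theorem, the $M_\alpha$ with $\delta(\alpha)<k$ form a basis of $(\mathbb Z[P]/I^k)\otimes\mathbb Q$. This gives the formula for the ranks $\rho_k$. After inverting $2$, the ring $\bigoplus_kI^k/I^{k+1}$ is a quotient of the enveloping algebra of $\bigoplus_k(\Gamma_kP/\Gamma_{k+1}P)[1/2]$. That algebra is torsion-free by Theorem 2, and the quotient map is a rational isomorphism. So there is no odd torsion. We determine the $2$-torsion in three steps.

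*Step 1. The elements $2^{k-\ell(\alpha)}M_\alpha$ with $\ell(\alpha)\le k$ form a basis of $\mathfrak m^k/\mathfrak m^{k+1}$.*

Divide the ring $\bigoplus_k\mathfrak m^k/\mathfrak m^{k+1}$ by the class of $2$ in degree $1$. In the quotient, the classes of the elements $p-1$, taken in degree $k$ for $p\in\gamma_kP$, span a Lie subalgebra which generates the ring. This Lie algebra is spanned by the classes of the $c_u-1$ and, for $\ell(u)=1$, their squares. Ordering each square immediately after the corresponding element, we see that the $M_\alpha$ span the quotient ring. Hence the listed elements span $\mathfrak m^k/\mathfrak m^{k+1}$.

In particular, the $M_\alpha$ with $\ell(\alpha)=k$ span $\bar I^k/\bar I^{k+1}$. By Theorem 3 they form a basis of it.

A nontrivial relation in $\mathfrak m^k/\mathfrak m^{k+1}$ would give, by successive approximation, a nontrivial convergent relation $\sum e_\alpha M_\alpha=0$ with $2$-adic integer coefficients in the $\mathfrak m$-adic completion. This completion is the inverse limit of the group rings, over the $2$-adic integers, of the finite $2$-quotients of $P$. It is therefore torsion-free, and we may divide the relation until some $e_\alpha$ is odd. Reduction modulo $2$ then contradicts the preceding paragraph.

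*Step 2. The group $\mathfrak m^k/I^k$, localized at $2$, is free on the elements $2^{k-\ell(\alpha)}M_\alpha$ with $\delta(\alpha)<k$.*

We first show, by induction on $i$, that $2^i(c_u-1)\in I^{\ell(u)+i}$ whenever $\ell(u)+i\le\delta(u)$. By Theorem 1, $c_u^{2^i}\in\Gamma_{\ell(u)+i}P$, so
$$2^i(c_u-1)+\sum_{j\ge2}\binom{2^i}{j}(c_u-1)^j\in I^{\ell(u)+i}.$$
The binomial coefficient is divisible by $2^{\max(i-j+1,\,0)}$. The induction hypothesis thus puts every term of the sum in $I^{\ell(u)+i}$, which proves the claim.

Distributing the power of $2$ among the factors, we get $2^{\max(k-\ell(\alpha),\,0)}M_\alpha\in I^k$ whenever $\delta(\alpha)\ge k$. Also $\mathfrak m^{2k}\subset I^k+2\mathfrak m^k$. By Step 1 and Nakayama's lemma, the remaining elements span the localization of the finitely generated group $\mathfrak m^k/I^k$. They are independent because they are so rationally.

*Step 3. Counting.*

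Let $C$ be the localization of $\mathfrak m^k/I^{k+1}$ at $2$. By Step 2, its torsion subgroup is that of $I^k/I^{k+1}$. Step 2 for $k+1$ shows that the localization of $\mathfrak m^{k+1}/I^{k+1}$ is torsion-free and equal to $2C$. So the torsion of $C$ is killed by $2$, and its dimension is
$$\sigma_k=\dim_{\mathbb F_2}C/2C-\operatorname{rank}C=\#\{\alpha:\ell(\alpha)\le k\}-(\rho_0+\dots+\rho_k),$$
where the last equality uses Step 1. This is the required formula. $\square$

### 4.3. Finite type invariants

Say that a map from $P_n(N)$ to an abelian group has *degree at most $k$* if its linear extension vanishes on $I^{k+1}$. A crossing change multiplies a braid by a conjugate of some $B_{ij}^{\pm1}$, and $B_{ij}-1\in I^2$. Such a map is therefore a Vassiliev invariant of order at most $k/2$. The definition is that of [GMP]; the sign ambiguity in resolving a double point on a nonorientable surface does not affect the vanishing condition.

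**Corollary 1.** *Two pure braids agree on all invariants of degree at most $k$ if and only if they are congruent modulo $\Gamma_{k+1}P_n(N)$. Moreover, there is an injective map $Z$ from $P_n(N)$ to the degree completion of $\mathcal A_n$ such that the $\mathbb F_2$-valued invariants of degree at most $k$ are exactly the maps $\lambda\circ Z$, where $\lambda$ is a linear form supported in degrees at most $k$.*

*Proof.* The first assertion is the equality $\Delta_{k+1}=\Gamma_{k+1}$. For the second, Theorem 3 identifies the classes of the $M_\alpha$ with a homogeneous basis of $\mathcal A_n$. Expand a braid in the $M_\alpha$ in the $\bar I$-adic completion of $\mathbb F_2[P]$, and replace each $M_\alpha$ by its class. This defines a map $Z$ with the stated universal property. It is injective because $P$ is residually $2$-finite [BG]. $\square$

**Remark 2.** We do not claim that $Z$ is multiplicative. It is universal for the invariants of finite degree just defined, which form a subclass of the Vassiliev invariants.
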